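\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\big\langle\!\big\langle #1,\,#2\big\rangle\!\big\rangle}

\title{\Large A short proof of the integration by parts formula\\
for the modulus of the Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

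\begin{abstract}
\noindent
Grothaus and Vo{\ss}hall established an integration by parts formula for the modulus of the
Brownian bridge whose reflection term is a Hida distribution. We give a short proof of their
theorem without stochastic calculus. The reflection term is obtained by differentiating the
mean of a folded normal distribution twice with the chain rule. Both assertions on the
underlying Sobolev space follow from one explicit approximating sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

To identify the equation solved by the process of a gradient Dirichlet form, one needs an
integration by parts formula for its reference measure. For laws of non-negative paths such
formulas were found by Zambotti, who treated Bessel bridges of dimension at least three in
\cite{Zam02,Zam03} and reflecting Brownian motion in \cite{Zam05}. In the last case the
reflection term is a limit of expectations involving a renormalized squared derivative and
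a local time. Grothaus and Vo{\ss}hall \cite{GV18} considered the modulus of the Brownian
bridge $BB=(BB_t)_{0\le t\le1}$ from $0$ to $0$ and realized this term as a Hida
distribution. Elad Altman and Zambotti \cite{EAZ20} covered all Bessel bridges of dimension
less than three, see also \cite{EA19,EA22}. Their formulas are written in terms of pinned
bridges and for other test functions. The recent work \cite{GR26} studies simplified
versions of the distribution from \cite{GV18} and represents them by vector measures.

The purpose of this note is to simplify the proof of the main theorem of \cite{GV18}. We
keep the scheme of \cite{Zam05,GV18}: the formula is checked on exponential functions,
where it reduces to a second derivative in time, and is then extended by continuity. The
two substantial steps of this scheme are done differently.

The first is the computation of the second derivative. In \cite[Lemma 4.1]{GV18}, which
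follows \cite[Lemma 3.5]{Zam05}, the modulus is replaced by a smooth function, It\^o's
formula is applied repeatedly to the stochastic differential equation of the bridge, and
the derivatives of order three and four are removed by Gaussian integrations by parts. The
smoothing is then undone, and an analytic continuation leads from real exponentials to
sines and cosines. We work with the modulus itself and with imaginary exponents from the
start. Since the modulus is homogeneous, the quantity to be differentiated has the form
$\sigma g(m/\sigma)$ with a fixed entire function $g$, and the chain rule gives the result
in two lines.

The second is the passage to functions of $|BB|$. The argument for
\cite[Theorem 5.2]{GV18} combines a truncation, a proof of Fr\'echet differentiability on
$L^2(0,1)$ and the quoted fact that bounded $C^1$-functions with bounded gradient belong to
the Sobolev space. We use a sequence of functions of finitely many sines, which also yields
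this fact and the required density statement.

Let $L:=L^2(0,1)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let
$\mu^{BB}$ be the law of $BB$ on $L$. We write $C_b^1(L)$ for the bounded functions on $L$
with bounded and continuous Fr\'echet gradient $\nabla F$, and
$\partial_hF:=(h,\nabla F)$. This space contains
\begin{align*}
\mathcal{F}C_b^\infty(L)&:=\big\{u\big((\eta_1,\cdot),\dots,(\eta_k,\cdot)\big)\;\big|\;
k\in\mathbb{N},\ u\in C_b^\infty(\R^k),\ \eta_j\in L\big\},\\
\exp(L)&:=\operatorname{span}\big\{\sin(\eta,\cdot),\ \cos(\eta,\cdot)\;\big|\;\eta\in L\big\},
\end{align*}
as well as the subspace $\exp(C^\infty)$ of $\exp(L)$ obtained by admitting only
$\eta\in C^\infty[0,1]$. The gradient on $\exp(L)$ is closable from $L^2(L;\mu^{BB})$ to
$L^2(L;\mu^{BB};L)$, see \cite[Chapter 10]{DaP06}. By definition,
$W^{1,2}:=W^{1,2}(L;\mu^{BB})$ is the domain of its closure, with the graph norm.

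For $v>0$ let $p_v(x):=(2\pi v)^{-1/2}e^{-x^2/(2v)}$, $x\in\C$, and $p:=p_1$. We set
\[
\sigma_t:=\sqrt{t-t^2},\qquad q_t:=\mathbf{1}_{[0,t)}-t\,\mathbf{1}_{[0,1)},\qquad
H^\varphi_t:=\int_0^1q_t(s)\varphi_s\,ds,
\]
so that $\dot H^\varphi_t=\varphi_t-\int_0^1\varphi_s\,ds$ for continuous $\varphi$, and
\[
\lambda(x,y,t):=\Big(x+\frac y2\,\frac{1-2t}{t-t^2}\Big)^2-\frac1{4(t-t^2)},
\qquad x,y\in\C,\ 0<t<1.
\]
The $S$-transform, the Wick product $\diamond$ and Donsker's delta $\delta_0(|BB_t|)$ are
recalled in Section~\ref{sec:wna}. With this notation, the result to be proved is the
following.

\begin{theorem}[{\cite[Theorem 1.1]{GV18}}]\label{thm:main}
Let $h\in C_c^2(0,1)$.
\begin{enumerate}
\item For $0<t<1$ there is a Hida distribution $\Gamma_t$ with
$S\Gamma_t(\varphi)=\lambda(\dot H^\varphi_t,-H^\varphi_t,t)$. The integral
$\Phi_h:=\int_0^1h_t\,\Gamma_t\diamond\delta_0(|BB_t|)\,dt$ exists in the space of Hida
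distributions, and
\begin{equation}\label{eq:SPhi}
S\Phi_h(\varphi)=\int_0^1h_t\,\lambda(\dot H^\varphi_t,-H^\varphi_t,t)\,
p_{\sigma_t^2}(H^\varphi_t)\,dt,\qquad\varphi\in\Sc(\R).
\end{equation}
\item $\exp(C^\infty)$ is dense in $W^{1,2}$, and $F\circ|\cdot|\in W^{1,2}$ for all
$F\in\mathcal{F}C_b^\infty(L)$.
\item The $S$-transform defines a linear functional $G\mapsto\pair{G(BB)}{2\Phi_h}$ on
$\exp(C^\infty)$. It is continuous for the norm of $W^{1,2}$ and has a unique extension to
an element of $(W^{1,2})'$.
\item With this extension, every $F\in\mathcal{F}C_b^\infty(L)$ satisfies
\begin{equation}\label{eq:main}
\E\big(\partial_hF(|BB|)\big)=-\E\Big(F(|BB|)\int_0^1h''_t\,|BB_t|\,dt\Big)
+\pair{F(|BB|)}{2\Phi_h}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
No result of \cite{GV18} or \cite{Zam05} enters the proof. Apart from the definition of
$W^{1,2}$ and elementary analysis, we use only the characterization theorem for Hida
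distributions with its two standard corollaries (Theorem~\ref{thm:hida}), and these serve
only for part (i). The approximation of $\Phi_h$ by local time integrals, which \cite{GV18}
provides in addition to the theorem, is not needed and is not discussed here.
\end{remark}

The note is divided as follows:
\begin{itemize}
\item Section~\ref{sec:wna} collects the tools from white noise analysis.
\item In Section~\ref{sec:distr} we construct $\Gamma_t$ and $\Phi_h$ and specify the
pairing with exponentials.
\item Section~\ref{sec:exp} identifies this pairing by means of the chain rule.
\item Section~\ref{sec:sob} contains the approximation in $W^{1,2}$.
\item In Section~\ref{sec:proof} these results are combined to give Theorem~\ref{thm:main}.
\end{itemize}

\section{Tools from white noise analysis}\label{sec:wna}

\subsection{Hida distributions and the Wick product}

We refer to \cite{HKPS93} for background. Let $\mu$ be the white noise measure on
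$\Sc'(\R)$. Under $\mu$ the variables $\langle f,\cdot\rangle$, $f\in L^2(\R)$, are jointly
Gaussian and centered, and their covariance is the scalar product of $L^2(\R)$. The bridge
$BB$ is a continuous version of $(\langle q_t,\cdot\rangle)_{0\le t\le1}$. In particular,
$\E(BB_t^2)=\sigma_t^2$ and $\E(BB_t\langle\varphi,\cdot\rangle)=H^\varphi_t$.

Let $(\Sc)\subset L^2(\mu)\subset(\Sc)'$ be the triple of Hida test functions and
distributions. The $S$-transform of $\Phi\in(\Sc)'$ is
\[
S\Phi(\varphi):=\pair{{:}e^{\langle\varphi,\cdot\rangle}{:}}{\Phi},\qquad
{:}e^{\langle\varphi,\cdot\rangle}{:}\;:=
e^{\langle\varphi,\cdot\rangle-\frac12\langle\varphi,\varphi\rangle},
\qquad\varphi\in\Sc_\C(\R).
\]
It is entire along complex lines, so it is determined by its values on $\Sc(\R)$. A map
$U:\Sc(\R)\to\C$ is called a $U$-functional if $x\mapsto U(\psi+x\varphi)$ has an entire
extension for all $\varphi,\psi\in\Sc(\R)$, and if for some constant $C$ and some
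continuous norm $N$ on $\Sc(\R)$
\begin{equation}\label{eq:U}
|U(z\varphi)|\le C\exp\big(C|z|^2N(\varphi)^2\big),\qquad z\in\C,\ \varphi\in\Sc(\R).
\end{equation}

\begin{theorem}[{\cite{PS91}, \cite[Section 4.C]{HKPS93}}]\label{thm:hida}
\leavevmode
\begin{enumerate}
\item $S$ is a bijection from $(\Sc)'$ onto the set of $U$-functionals.
\item If $U$-functionals $U_n$ satisfy \eqref{eq:U} with common $C,N$ and converge
pointwise to $U$, then $U$ is a $U$-functional and $S^{-1}U_n\to S^{-1}U$ in $(\Sc)'$.
\item Let $I$ be a compact interval. If $U$-functionals $U_t$, $t\in I$, satisfy
\eqref{eq:U} with common $C,N$ and $t\mapsto U_t(\varphi)$ is measurable for every
$\varphi$, then $\int_IS^{-1}U_t\,dt$ exists as a Bochner integral in a Hilbert space
continuously embedded in $(\Sc)'$. Its $S$-transform is $\int_IU_t\,dt$.
\end{enumerate}
\end{theorem}

The Wick product is defined by $S(\Phi\diamond\Psi)=S\Phi\cdot S\Psi$. Donsker's delta
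$\delta_0(|BB_t|)$, $0<t<1$, is defined as the limit of $p_\varepsilon(|BB_t|)$ in $(\Sc)'$
as $\varepsilon\downarrow0$.

\subsection{A Gaussian shift}

All expectations below are computed with the following well-known identity.

\begin{lemma}\label{lem:shift}
Let $(X,Z)$ be a centered Gaussian vector in $\R^2$ with $\E(Z^2)=1$. Let $z\in\C$ and
$a:=z\,\E(XZ)$. For every Borel function $\psi$ of at most linear growth,
\[
\E\big(e^{zX}\psi(Z)\big)=\E\big(e^{zX}\big)\int_\R\psi(x)\,p(x-a)\,dx .
\]
\end{lemma}

\begin{proof}
The variable $Y:=X-\E(XZ)Z$ is independent of $Z$, and $zX=zY+aZ$. Since
$e^{ax}p(x)=e^{a^2/2}p(x-a)$, the left-hand side equals
$\E(e^{zY})\,e^{a^2/2}\int\psi(x)p(x-a)\,dx$. Finally,
$\E(e^{zY})\,e^{a^2/2}=\E(e^{zY})\,\E(e^{aZ})=\E(e^{zX})$.
\end{proof}

\section{Construction of the distributions}\label{sec:distr}

From now on $h\in C_c^2(0,1)$ is fixed.

\begin{proposition}\label{prop:distr}
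For $0<t<1$ the limit $\delta_0(|BB_t|)$ exists and has the $S$-transform
$p_{\sigma_t^2}(H^\varphi_t)$. Moreover, Theorem~\textnormal{\ref{thm:main}(i)} holds.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:shift} with $X=\langle\varphi,\cdot\rangle$, $Z=BB_t/\sigma_t$ and $z=1$
gives
\[
S\big(p_\varepsilon(|BB_t|)\big)(\varphi)=(p_\varepsilon*p_{\sigma_t^2})(H^\varphi_t)
=p_{\sigma_t^2+\varepsilon}(H^\varphi_t).
\]
The numbers $H^\varphi_t$ and $\dot H^\varphi_t$ are linear in $\varphi$, continuous in $t$
and bounded in modulus by $2\|\varphi\|_\infty$. On a compact interval $I\subset(0,1)$ the
function $\sigma$ is bounded away from zero. Hence the Gaussian function
$p_{\sigma_t^2+\varepsilon}(H^\varphi_t)$, the quadratic polynomial
$\lambda(\dot H^\varphi_t,-H^\varphi_t,t)$ and their product are $U$-functionals. They
satisfy \eqref{eq:U} with $N=\|\cdot\|_\infty$, uniformly in $t\in I$ and
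$\varepsilon\ge0$. The three parts of Theorem~\ref{thm:hida} now yield, in this order,
$\Gamma_t$, the limit $\delta_0(|BB_t|)$ and, for $I\supset\operatorname{supp}h$, the
integral $\Phi_h$ together with \eqref{eq:SPhi}.
\end{proof}

Formula \eqref{eq:SPhi} remains true with $z\varphi$, $z\in\C$, in place of $\varphi$,
because both sides are entire in $z$.

Next we spell out the pairing in Theorem~\ref{thm:main}(iii). The covariance operator of
$BB$ is $(Q\eta)_t=\int_0^1(s\wedge t-st)\eta_s\,ds$. For $\eta\in C^\infty[0,1]$ the
function $Q\eta$ is smooth, vanishes at $0$ and $1$, and solves $(Q\eta)''=-\eta$. Put
$K\eta:=(Q\eta)'\mathbf{1}_{[0,1]}$. Then $H^{K\eta}=Q\eta$, and Fubini's theorem gives
$(\eta,BB)=\langle\int_0^1\eta_tq_t\,dt,\cdot\rangle=\langle K\eta,\cdot\rangle$. Thus
\[
e^{i(\eta,BB)}=e^{-\frac12(Q\eta,\eta)}\;{:}e^{\langle iK\eta,\cdot\rangle}{:}\;.
\]
In general $K\eta\notin\Sc(\R)$, but \eqref{eq:SPhi} involves only the values of $\varphi$
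on $[0,1]$. As in \cite{GV18}, one therefore chooses any $\varphi\in\Sc(\R)$ which agrees
with $K\eta$ on $[0,1]$ and sets
\begin{equation}\label{eq:pairing}
\begin{split}
\pair{e^{i(\eta,BB)}}{2\Phi_h}&:=2\,e^{-\frac12(Q\eta,\eta)}\,S\Phi_h(i\varphi)\\
&\phantom{:}=2\,e^{-\frac12(Q\eta,\eta)}\int_0^1h_t\,\lambda(m'_t,-m_t,t)\,
p_{\sigma_t^2}(m_t)\,dt,\qquad m:=iQ\eta .
\end{split}
\end{equation}
These exponentials span the complexification of $\exp(C^\infty)$.
Proposition~\ref{prop:exp} will show that \eqref{eq:pairing} extends to it by linearity
without ambiguity.

\section{The formula for exponential functions}\label{sec:exp}

Consider the entire function
\[
g(a):=\int_\R|x|\,p(x-a)\,dx,\qquad a\in\C,
\]
which for real $a$ is the mean of a folded normal distribution. We have
$\partial_ap(x-a)=(x-a)p(x-a)=-\partial_xp(x-a)$. Integration by parts gives the first
identity in
\begin{equation}\label{eq:g}
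g'(a)=\int_\R\sgn(x)\,p(x-a)\,dx,\qquad g''(a)=g(a)-a\,g'(a)=2p(a).
\end{equation}
For the second, note that $g''(a)$ and $g(a)-ag'(a)$ are both equal to
$-\int\sgn(x)\,\partial_xp(x-a)\,dx$.

The next lemma is the central computation.

\begin{lemma}\label{lem:key}
Let $m\in C^2((0,1);\C)$ and $a:=m/\sigma$. Then, on $(0,1)$,
\[
\big(\sigma\,g(a)\big)''=m''\,g'(a)+2\,\lambda(m',-m,t)\,p_{\sigma^2}(m).
\]
\end{lemma}

\begin{proof}
By the chain rule, $m''=\sigma''a+2\sigma'a'+\sigma a''$ and \eqref{eq:g},
\begin{align*}
\big(\sigma g(a)\big)''&=\sigma''g(a)+(2\sigma'a'+\sigma a'')\,g'(a)+\sigma(a')^2g''(a)\\
&=m''g'(a)+2\big(\sigma(a')^2+\sigma''\big)\,p(a).
\end{align*}
Now $p(a)=\sigma\,p_{\sigma^2}(m)$. Moreover, $\sigma'/\sigma=(1-2t)/(2\sigma^2)$ and
$\sigma\sigma''=-1/(4\sigma^2)$, so that
\begin{equation}\label{eq:lambda}
\sigma\big(\sigma(a')^2+\sigma''\big)=\Big(m'-m\,\frac{\sigma'}{\sigma}\Big)^2
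+\sigma\sigma''=\lambda(m',-m,t).\qedhere
\end{equation}
\end{proof}

\begin{remark}
The particular form of $\sigma$ enters only through the last equality in
\eqref{eq:lambda}. For $\sigma_t=\sqrt t$ the middle expression becomes
$(m'-m/(2t))^2-1/(4t)$, which is the polynomial found for Brownian motion in
\cite[Section 3]{Zam05}.
\end{remark}

Following \cite[Section 6]{GV18}, we compare the pairing with the linear functional
\[
R_h(G):=\E\big((h\sgn(BB),\nabla G(BB))\big)+\E\big(G(BB)\,(h'',|BB|)\big),
\qquad G\in W^{1,2}.
\]
It is continuous on $W^{1,2}$, since the Cauchy--Schwarz inequality and $\E\|BB\|^2=1/6$
give
\begin{equation}\label{eq:bound}
|R_h(G)|\le\big(\|h\|^2+\tfrac16\|h''\|^2\big)^{1/2}\,\|G\|_{W^{1,2}} .
\end{equation}
We extend $R_h$ complex linearly.

\begin{proposition}\label{prop:exp}
If $G=e^{i(\eta,\cdot)}$ with $\eta\in C^\infty[0,1]$, then
$R_h(G)=\pair{G(BB)}{2\Phi_h}$.
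\end{proposition}

\begin{proof}
Put $m:=iQ\eta$, $a:=m/\sigma$ and $c:=\E(G(BB))=e^{-\frac12(Q\eta,\eta)}$.
Lemma~\ref{lem:shift} with $X=(\eta,BB)$, $Z=BB_t/\sigma_t$ and $z=i$ gives, in view of
\eqref{eq:g},
\[
\E\big(G(BB)\,|BB_t|\big)=c\,\sigma_t\,g(a_t),\qquad
\E\big(G(BB)\sgn(BB_t)\big)=c\,g'(a_t).
\]
Since $\nabla G=i\eta\,G=-m''G$, Fubini's theorem and two integrations by parts in $t$
yield
\[
R_h(G)=c\int_0^1\Big(h''\sigma g(a)-h\,m''g'(a)\Big)\,dt
=c\int_0^1h\,\Big(\big(\sigma g(a)\big)''-m''g'(a)\Big)\,dt .
\]
By Lemma~\ref{lem:key} this is the right-hand side of \eqref{eq:pairing}.
\end{proof}

\section{The Sobolev space with reference measure $\mu^{BB}$}\label{sec:sob}

Projection onto finitely many coordinates and approximation by trigonometric polynomials
are standard devices for Gaussian Sobolev spaces, cf.\ \cite[Chapter 10]{DaP06}. Here they
are merged with the smoothing of the modulus into one sequence. Let $V$ denote the closure
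of $\exp(C^\infty)$ in $W^{1,2}$.

\begin{proposition}\label{prop:sob}
For $F\in C_b^1(L)$, both $F$ and $F\circ|\cdot|$ belong to $V$, and
\[
\nabla(F\circ|\cdot|)(f)=\sgn(f)\,\nabla F(|f|)\qquad\text{for $\mu^{BB}$-a.e.\ }f.
\]
In particular, $V=W^{1,2}$.
\end{proposition}

\begin{proof}
To treat both functions at once, let either $\theta(x)=\theta_n(x)=x$, or $\theta(x)=|x|$
and $\theta_n(x)=\sqrt{x^2+1/n}$. In both cases $\theta_n$ is smooth, $|\theta_n'|\le1$,
$\theta_n\to\theta$ uniformly, and $\theta_n'(x_n)\to\theta'(x)$ whenever $x_n\to x\ne0$.

Write $f_j:=(e_j,f)$ for the coefficients of $f\in L$ in the orthonormal basis
$e_j:=\sqrt2\sin(j\pi\,\cdot)$, and define
\[
A_nf:=\sum_{j=1}^nn\sin(f_j/n)\,e_j,\qquad
D_n(f)k:=\sum_{j=1}^n\cos(f_j/n)\,k_j\,e_j,\qquad f,k\in L .
\]
Then $D_n(f)$ is the derivative of $A_n$ at $f$, and it is a symmetric contraction. By
dominated convergence for series, $A_nf\to f$ and $D_n(f)k\to k$ in $L$. The approximating
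sequence is
\[
G_n(f):=F\big(\theta_n(A_nf)\big).
\]

\emph{$G_n$ belongs to $V$.} We have $G_n(f)=\psi(\sin(f_1/n),\dots,\sin(f_n/n))$ with
$\psi(y):=F(\theta_n(n\sum_jy_je_j))$. The argument of $F$ is a $C^1$-map from $\R^n$ to
$C[0,1]\subset L$, so $\psi\in C^1(\R^n)$. By the Weierstrass theorem, $\psi$ is a limit of
polynomials in $C^1([-1,1]^n)$. Substituting the sines into these polynomials gives
elements of the algebra $\exp(C^\infty)$ which converge to $G_n$ uniformly on $L$, together
with their gradients. Hence $G_n\in V$, and by the chain rule
\[
\nabla G_n(f)=D_n(f)\Big[\theta_n'(A_nf)\,\nabla F\big(\theta_n(A_nf)\big)\Big].
\]

\emph{Convergence.} Since $BB_t\ne0$ almost surely for each $0<t<1$, Fubini's theorem shows
that $\mu^{BB}$-a.e.\ $f$ is non-zero almost everywhere. Fix such an $f$. From $A_nf\to f$
we get that $\theta_n(A_nf)\to\theta(f)$ in $L$, and that $\theta_n'(A_nf)\to\theta'(f)$ in
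Lebesgue measure with the uniform bound $1$. As $\nabla F$ is continuous, the square
bracket converges in $L$ to $\theta'(f)\nabla F(\theta(f))$. The contractions $D_n(f)$
converge strongly to the identity, and therefore
\[
G_n(f)\to F(\theta(f)),\qquad
\nabla G_n(f)\to\theta'(f)\,\nabla F(\theta(f))\quad\text{in }L .
\]
These sequences are bounded by $\sup|F|$ and $\sup\|\nabla F\|$, respectively, so they also
converge in $L^2$ with respect to $\mu^{BB}$. Since the gradient is closed,
$F\circ\theta\in V$, and its gradient is the limit above.

Finally, $\exp(L)\subset C_b^1(L)\subset V$, and $\exp(L)$ is dense in $W^{1,2}$ by
definition. Thus $V=W^{1,2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) are contained in Propositions~\ref{prop:distr} and~\ref{prop:sob}.

By Proposition~\ref{prop:exp}, the values \eqref{eq:pairing} are those of the linear
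functional $R_h$. Hence the pairing is well defined on $\exp(C^\infty)$ and coincides there
with $R_h$. It is continuous by \eqref{eq:bound}, and by (ii) its only continuous extension
to $W^{1,2}$ is $R_h$. This proves (iii).

For (iv), evaluate $R_h$ at $G=F\circ|\cdot|$. By Proposition~\ref{prop:sob} and
$\sgn(BB)^2=1$ almost everywhere,
\[
\pair{F(|BB|)}{2\Phi_h}=R_h(F\circ|\cdot|)
=\E\big((h,\nabla F(|BB|))\big)+\E\big(F(|BB|)\,(h'',|BB|)\big),
\]
which is \eqref{eq:main}.
\end{proof}

The cylindrical form of $F$ played no role in the argument. We therefore also have:

\begin{corollary}
Formula \eqref{eq:main} holds for all $F\in C_b^1(L)$ and $h\in C_c^2(0,1)$.
\end{corollary}

\end{document}
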